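\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{note}{Note}[section]

\title{Why are stable instances easy?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilu and Linial proved that Max-Cut can be solved in polynomial time on
$\gamma$-stable graphs with $n$ vertices and maximal degree $\Delta$, provided that
$\gamma>\sqrt{\Delta n}$. We give a short proof by elimination of variables,
directly from the definition of stability. The square root comes from the fact
that a graph with $m$ edges has a vertex of degree at most $\sqrt{2m}$. As a
result, the theorem holds with the average degree in place of $\Delta$.
\end{abstract}

\section{Introduction}

When the weights in an optimization problem come from measurements, the optimum
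deserves attention only if it survives errors in those measurements. Bilu and
Linial \cite{BL} asked whether such an optimum is also easier to find. For
Max-Cut they made the question precise as follows.

\begin{definition}\label{def:stable}
Let $\gamma\ge1$. A graph with non-negative edge weights is {\em $\gamma$-stable}
if it has a cut that is the unique maximal cut whenever each weight is multiplied
by its own factor from $[1,\gamma]$.
\end{definition}

Their main theorem \cite[Theorem 3.1]{BL} states that this cut can be found in
polynomial time when $\gamma>\sqrt{\Delta n}$, where $n$ is the number of vertices
and $\Delta$ is the maximal degree. The proof grows a bipartite subgraph, keeping
track of its components and of the two sides of each. The edges between two
components are split into two bundles, one for each way of aligning them, and the
heaviest bundle at a smallest component is added. The analysis considers the first
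mistake and exchanges the sides of that component. If the component has $k$
vertices, then the number of its neighbors is bounded once by $n/k$ and once by
$k\Delta$, and the two bounds are multiplied.

Later work lowered the threshold with more elaborate arguments. Bilu, Daniely,
Linial and Saks \cite{BDLS} reach $\sqrt{8n+4}+1$ by treating two classes of heavy
edges and then counting weighted common neighbors. Makarychev, Makarychev and
Vijayaraghavan \cite{MMV} reach $O(\sqrt{\log n}\log\log n)$ using semidefinite
programming and the embedding theorem of Arora, Lee and Naor \cite{ALN}. The
simplest earlier argument that we know of is a warm-up in \cite{BDLS}, which finds
two adjacent heavy edges and merges their outer endpoints. It assumes
$2n$-stability, so it does not give the theorem.

In Section \ref{sec:comb} we prove the full theorem by a short induction. We write
the objective as a quadratic form, and eliminate a variable that occurs in the
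fewest terms by making its largest term positive. Since elimination never
increases the number of terms, the hypothesis passes unchanged to the smaller
problem. Thus nothing has to be remembered about earlier steps. The components,
their sides and sizes, the bundles and the two competing bounds all drop out, and
the optimum is compared only with a cut that differs from it in one vertex.

Several ingredients are known. Trusting the heaviest of a few edges, and the fact
that stability survives the merging of two vertices on the same side, both come
from \cite{BL}. It is also remarked there that any component with few neighbors
would serve. Recursion on a merged pair is the scheme of \cite{BDLS}. Contraction
with signs appears in the Max-Cut heuristics of \cite{HL,WWZ}, and dominant edges
are used for preprocessing in \cite{LAS}. What we add is the choice of a vertex of
minimal degree in the reduced instance, with the number of edges as the only
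quantity to control.

Section \ref{sec:walk} is a supplement, and the proof of the main theorem does not
depend on it. It shows that changing one step of the algorithm lowers the
threshold to $O(\log n)$. This falls short of \cite{MMV}, but requires neither
convex programming nor metric embeddings.

\section{Preliminaries}

\subsection{Notation}

A {\em form} is a function $f(y)=\sum_{i<j}a_{ij}y_iy_j$ on $\{-1,1\}^n$, with
real coefficients of either sign. We put $a_{ji}=a_{ij}$ and $a_{ii}=0$. The
{\em terms} of $f$ are the summands with $a_{ij}\ne0$, and its {\em support} is
the simple graph with an edge $ij$ for each term. Degrees are taken in the support
and ignore the weights. In statements about running time the input is rational.

\subsection{Stability of forms}

\begin{definition}
A {\em $\gamma$-perturbation} of a form $f$ is obtained by multiplying each
coefficient by its own factor from $[1,\gamma]$. We say that $f$ is
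{\em $\gamma$-stable at $x$} if $x$ and $-x$ are the only maximizers of every
$\gamma$-perturbation of $f$.
\end{definition}

In a graph with weights $W_{ij}$, the cut described by $y\in\{-1,1\}^n$ has weight
$\frac12\sum_{i<j}W_{ij}(1-y_iy_j)$. So Definition \ref{def:stable} says that the
form with coefficients $a_{ij}=-W_{ij}$ is $\gamma$-stable at the vector that
describes the maximal cut.

\section{Combinatorial approach}\label{sec:comb}

The algorithm decides the value of one product $y_uy_v$, and uses it to remove a
variable.

\medskip\noindent
\framebox{
\begin{minipage}{4.7in}
\small
{\bf Eliminate($f$)} \hspace*{10pt} ($f$ is a form)
\begin{enumerate}
\item If $f$ has one variable, give it the value $1$ and return.
\item\label{step:choose} Take a vertex $v$ of minimal degree, and $u\ne v$ with
$|a_{uv}|$ largest. Let $s$ be the sign of $a_{uv}$.
\item Substitute $y_v=sy_u$ in $f$, collect like terms and drop the constant.
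Call the resulting form $g$.
\item Return Eliminate($g$), extended by $y_v=sy_u$.
\end{enumerate}
\end{minipage}
}

\begin{theorem}\label{thm:main}
Max-Cut can be solved in polynomial time on $\gamma$-stable weighted graphs with
$m$ edges whenever $\gamma\ge\sqrt{2m}$. Since $2m\le\Delta n$, this includes
every $\gamma>\sqrt{\Delta n}$.
\end{theorem}

\begin{proof}
Let $f$ be a form with at most $m$ terms that is $\gamma$-stable at $x$. We show
by induction on the number of variables that Eliminate($f$) returns $\pm x$. This
is clear for one variable, so suppose that there are at least two.

{\em The sign is correct.} Let $d$ be the degree of $v$. Its $d$ neighbors have
degree at least $d$, so $d^2\le2m\le\gamma^2$. Suppose that $a_{uv}x_ux_v\le0$,
and multiply $a_{uv}$ by $\gamma$. At $x$, the terms containing $y_v$ now sum to
at most $(d-1-\gamma)|a_{uv}|\le0$. Flipping $x_v$ negates this sum, and so gives
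a vector other than $\pm x$ that is at least as good, contrary to stability.
Hence $a_{uv}x_ux_v>0$, that is, $x_v=sx_u$.

{\em The hypothesis is inherited.} Substitution does not increase the number of
terms. Multiplying a term of $g$ by some factor amounts to multiplying the terms
of $f$ that were collected into it by that factor. So every $\gamma$-perturbation
of $g$ is, up to an additive constant, the restriction of a $\gamma$-perturbation
of $f$ to the set $\{y:y_v=sy_u\}$. This set contains $\pm x$. Therefore $g$ is
$\gamma$-stable at $(x_i)_{i\ne v}$, and the induction is complete.

There are $n-1$ substitutions, and every coefficient that arises is a signed sum
of distinct input weights, so the running time is polynomial.
\end{proof}

\begin{note}
The proof uses only that $\gamma\ge d-1$ at each step, and every support that
occurs is a minor of the input graph. So it suffices that each minor has a vertex
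of degree at most $\gamma+1$. For example, $5$-stability is enough for graphs that
become planar when one vertex is deleted.
\end{note}

\section{A random walk approach}\label{sec:walk}

Step \ref{step:choose} may be replaced by any rule that correctly determines one
product $x_ux_v$. Here we obtain such a rule by comparing short random walks.
Parities of walks were used to test bipartiteness in \cite{GR}, and to approximate
Max-Cut in \cite{KS}. Lemma \ref{lem:entropy} is a version of the entropy argument
that goes back to Avez; see \cite{BDKY} for its quantitative form and history. Fei
and Rubinfeld \cite{FR} recently used relative entropy to analyze walks of
logarithmic length in bipartiteness testing.

\subsection{Definitions}

Let $f$ be a form in $n\ge2$ variables that is $\gamma$-stable at $x$. Put
$w(i)=\sum_j|a_{ij}|$, and let $b(i)$ be the part of this sum that comes from
those $j$ with $a_{ij}x_ix_j<0$. After these coefficients are multiplied by
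$\gamma$, flipping $x_i$ must still decrease the form. Hence
\begin{equation}\label{eq:local}
w(i)-b(i)>\gamma\, b(i),
\end{equation}
and in particular $w(i)>0$. Define $Q_{ij}=a_{ij}/w(i)$ and $P_{ij}=|Q_{ij}|$, so
that $P$ is a stochastic matrix with zero diagonal. We write $M^k_u$ for row $u$
of the $k$-th power of a matrix $M$, and set $K=\lceil2\ln n\rceil$.

For probability vectors $p,q$, let $H(p)=-\sum_ip_i\ln p_i$ and
$D(p\|q)=\sum_ip_i\ln(p_i/q_i)$. We use the bound $H(p)\le\ln n$ and Pinsker's
inequality $\|p-q\|_1^2\le2D(p\|q)$; see \cite{CT}.

\subsection{An efficient algorithm for $O(\log n)$-stable instances}

\begin{lemma}\label{lem:entropy}
There are $u\ne v$ and $1\le k\le K$ with $\|P^k_u-P^{k-1}_v\|_1\le1$.
\end{lemma}

\begin{proof}
Let $h_k=\min_uH(P^k_u)$. Since $h_0=0$ and $h_K\le\ln n$, some $1\le k\le K$ has
$h_k-h_{k-1}\le\frac12$. Let $u$ attain $h_k$. We have
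$P^k_u=\sum_vP_{uv}P^{k-1}_v$, where $v$ ranges over the neighbors of $u$.
Therefore
\[
\sum_vP_{uv}\,D(P^{k-1}_v\|P^k_u)=H(P^k_u)-\sum_vP_{uv}H(P^{k-1}_v)
\le h_k-h_{k-1}\le\tfrac12 .
\]
So $D(P^{k-1}_v\|P^k_u)\le\frac12$ for some neighbor $v$, and Pinsker's inequality
gives the claim.
\end{proof}

\begin{theorem}
Replace step \ref{step:choose} by the following rule: choose $u\ne v$,
$1\le k\le K$ and $s\in\{-1,1\}$ that minimize the {\em score}
$\|Q^k_u-sQ^{k-1}_v\|_1$. The resulting algorithm solves Max-Cut in polynomial
time on $\gamma$-stable graphs with $n$ vertices whenever
$\gamma\ge8\lceil2\ln n\rceil$.
\end{theorem}

\begin{proof}
The scores can be computed exactly in polynomial time. A correct substitution
preserves stability, as in the proof of Theorem \ref{thm:main}, and $K$ does not
grow when a variable is removed. So it suffices to show that the rule makes
$t=sx_ux_v$ equal to $1$.

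Let $R_{ij}=x_iQ_{ij}x_j$. Then $(R^k)_{ij}=x_i(Q^k)_{ij}x_j$, so the score equals
$\|R^k_u-tR^{k-1}_v\|_1$. Let $\|M\|$ denote the largest $\ell_1$ norm of a row of
$M$. This norm is submultiplicative, and $\|P\|=\|R\|=1$. By (\ref{eq:local}),
\[
\|P-R\|=\max_i\frac{2b(i)}{w(i)}<\frac2{\gamma+1}<\frac1{4K}.
\]
Replacing one factor at a time gives $\|P^j-R^j\|\le j\|P-R\|<\frac14$ for
$0\le j\le K$. Thus the score differs from $\|P^k_u-tP^{k-1}_v\|_1$ by less than
$\frac12$.

When $t=-1$ the last norm equals $2$, so the score exceeds $\frac32$. By Lemma
\ref{lem:entropy}, some choice with $t=1$ has score below $\frac32$. Hence every
minimizer has $t=1$.
\end{proof}

\section{Conclusion and open problems}

The theorem of Bilu and Linial follows from two facts about a stable form. The
largest term at a vertex of small degree is positive at the optimum, and using it
to eliminate a variable preserves stability without adding terms. With a different
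choice of the pair, the same recursion works at logarithmic stability.

It would be interesting to find an equally elementary rule for
$\gamma=o(\log n)$. Also, the algorithm of \cite{MMV} either proves that its cut
is maximal or proves that the input is not stable, while the algorithms given here
rely on the promise of stability. Can elimination be made to supply such a
certificate?

\end{document}
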